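# The sharp volume growth threshold for ancient caloric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a complete Riemannian manifold with $\log \operatorname{Vol}B(o,r)=o(r^{4/3})$. We prove, with no further assumption, that every ancient solution of the heat equation of polynomial growth is a polynomial in time. For every $\varepsilon>0$ this fails for volume growth $\exp(\varepsilon r^{4/3})$. We also give sharp integral tests on the volume, and we find the optimal spatial growth that the solutions may be allowed.

## 1. Introduction

Let $M$ be a complete connected Riemannian manifold without boundary, and fix $o\in M$. Write $|x|=\operatorname{dist}(o,x)$, $B_r=B(o,r)$, and
$$V(r)=\operatorname{Vol}B_r,\qquad L(r)=\log(2+V(r)).$$
An *ancient solution* is a smooth solution of $\partial_tu=\Delta u$ on $M\times(-\infty,0]$. For $d\ge0$, let $\mathcal P_d$ be the space of ancient solutions with $|u(x,t)|\le C(1+|x|+\sqrt{|t|})^d$. Let $\mathcal H_d\subset\mathcal P_d$ be the subspace of time-independent solutions, that is, of harmonic functions.

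### Previous results

Elements of $\mathcal P_d$ are known to be polynomials in $t$ in the following settings.

- Lin and Zhang [LZ] assumed volume doubling and a mean value inequality.
- Colding and Minicozzi [CM] assumed only $L(r)=O(\log r)$. They also proved $\dim\mathcal P_{2k}\le\sum_{j=0}^k\dim\mathcal H_{2j}$.
- Lin, Qiu, Sun and Zhang [LQSZ, Theorem 1.1] assumed a weighted Gaussian bound on the heat kernel and a weighted doubling condition, which forces $L(r)=O(\log^2r)$. They asked whether the conclusion holds when $\operatorname{Ric}\ge-K$.

There are versions for graphs, Dirichlet spaces and Schrödinger operators [Hu, HS, Cu], under polynomial growth of the volume or of the $L^2$ norm of the solution.

Bounded ancient solutions are known to be independent of time under bounded geometry (Varopoulos, Kaimanovich; see [Le]) and when $\operatorname{Ric}\ge-K$ (see [Mo]). Kaimanovich gave a counterexample with $L(r)\sim r^2/2$; see [Le, §1.2]. The corresponding problem for one-dimensional diffusions was solved in [FO, R].

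### New results

A *gauge* is a positive nondecreasing function $w$ on $[1,\infty)$. Put
$$I_w(R)=\int_1^R\Big(\frac r{w(r)}\Big)^3dr,\qquad I=I_L .$$

**Theorem A.** *Suppose that $L(r)=o(r^{4/3})$ or, more generally, that one of the following holds as $R\to\infty$:*

*(a) $I(R)/\log R\to\infty$;*

*(b) $\limsup I(R)/\log R=\infty$, and $L(r)=O(r^\beta)$ for some $\beta<2$;*

*(c) $\limsup I(R)/\log^3R=\infty$.*

*Then every $u\in\mathcal P_d$ is a polynomial in $t$ of degree at most $d/2$, and*
$$\dim\mathcal H_d\le\dim\mathcal P_d\le\sum_{0\le j\le d/2}\dim\mathcal H_{d-2j}.$$

**Theorem B.** *If $I(\infty)=\infty$, then every bounded ancient solution is independent of time.*

**Theorem C.** *Let $n\ge2$, and let $w$ be a gauge with $I_w(R)=O(\log R)$, for example $w=\varepsilon r^{4/3}$. There is a complete $n$-manifold with $L(r)\le w(r)$ for large $r$ that has the following properties.*

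1. *For every $d>0$, the space $\mathcal P_d$ contains infinitely many linearly independent solutions that are periodic and nonconstant in time.*
2. *If $I_w(\infty)<\infty$, the same holds for $d=0$.*
3. *If $n\ge3$, every harmonic function of polynomial growth is constant.*

**Theorem D.** *Let $0<\beta<4/3$ and*
$$\gamma=\min\{2/3,\ 1-\beta/2,\ 4-3\beta\}.$$
*Suppose that $L(r)=O(r^\beta)$. Let $u$ be an ancient solution with $|u(x,t)|\le(1+|t|)^{d/2}e^{\alpha(|x|)}$, where $\alpha\ge0$ is nondecreasing and $\alpha(r)=o(r^\gamma)$. Then $u$ is a polynomial in $t$ of degree at most $d/2$.*

*For every such $\beta$, the statement becomes false if $o(r^\gamma)$ is replaced by $O(r^\gamma)$, even when $d=0$.*

Theorem A contains both parts of [LQSZ, Theorem 1.1] and the theorem of [CM]. It removes the heat kernel hypothesis and raises the admissible volume growth from $\exp(O(\log^2r))$ to $\exp(o(r^{4/3}))$. By Theorem C, both polynomiality in time and the dimension bound fail at $\exp(\varepsilon r^{4/3})$.

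More precisely, consider the class of complete manifolds with $L(r)\le w(r)$ for large $r$. Theorems A–C give two exact criteria.

- Bounded ancient solutions are time-independent throughout this class **if and only if** $I_w(\infty)=\infty$.
- If $w=O(r^\beta)$ for some $\beta<2$, then ancient solutions of polynomial growth are polynomial in time throughout this class **if and only if** $\limsup I_w(R)/\log R=\infty$.

We do not claim the second equivalence for arbitrary gauges.

Suppose that $\operatorname{Ric}\ge-k(R)^2$ on $B_R$ with $k(R)=o(R^{1/3})$. The Bishop–Gromov theorem gives $V(R)\le C_nR^ne^{\sqrt{n-1}\,k(R)R}$, so Theorem A applies. This answers the question of [LQSZ] affirmatively. The curvature rate is also optimal; see Section 6. Finally, Theorem C gives manifolds with nonconstant bounded ancient solutions but no nonconstant bounded harmonic functions. Their existence was asked about in [Le, §1.2].

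**Method.** We follow the heat flow through a sequence of growing balls and spend a small amount of imaginary time in each. The optimal sector of $L^q$-contractivity shows that the logarithmic cost in $L^1$ is quadratic in the imaginary time. Distributing that time optimally among the balls produces the integral $I$. The idea that volume growth governs the $L^q$ spectral theory of $\Delta$ appears in Sturm [S].

## 2. Two estimates for Dirichlet semigroups

Let $P^r_z$, $\operatorname{Re}z>0$, be the Dirichlet heat semigroup of $B_r$, with functions extended by zero outside $B_r$. It is holomorphic in $z$ and contractive on $L^2$. Write
$$\langle h,f\rangle=\int hf,\qquad \|h\|_*=\max\{\|h\|_1,\|h\|_2\},\qquad u(t)=u(\cdot,t).$$
We use two known facts.

**(F1)** ([LP]; see also [O, Chapter 3].) For $1<q<\infty$, a symmetric sub-Markovian semigroup extends to a contraction on complex $L^q$ at every $z$ with $\operatorname{Re}z>0$ and $\cos(\arg z)\ge|1-2/q|$. For real $z>0$ it is also a contraction on $L^1$.

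**(F2)** ([G, Chapter 8].) For $h\ge0$, the function $P_t^rh$ is the smallest nonnegative solution in $B_r$ with initial value $h$.

Suppose that $u$ solves the heat equation on $B_r\times[t-\tau,t]$ and $|u|\le A$ there. Applying (F2) to $A\pm u$ gives
$$|u(t)-P^r_\tau u(t-\tau)|\le A(1-P^r_\tau1)\quad\text{on }B_r. \tag{1}$$

**Lemma 1.** *For $h\in L^2(B_r)$ and $\operatorname{Re}z>0$,*
$$\|P_z^rh\|_*\le\exp\Big(\frac{L(r)(\operatorname{Im}z)^2}{4(\operatorname{Re}z)^2}\Big)\|h\|_* .$$

*Proof.* Let $\vartheta=|\arg z|$, $\delta=\sin^2(\vartheta/2)$ and $1/q=1-\delta$. Then $1\le q<2$ and $2/q-1=\cos\vartheta$. By Hölder's inequality and (F1),
$$\|P^r_zh\|_1\le V(r)^\delta\|P_z^rh\|_q\le V(r)^\delta\|h\|_q\le e^{\delta L(r)}\|h\|_* .$$
Since $\delta\le\frac14\tan^2\vartheta$ and $\|P_z^rh\|_2\le\|h\|_2$, the lemma follows. ∎

The next lemma is a form of Takeda's inequality [T]. We prove it by the standard weighted energy method of Gaffney and Davies.

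**Lemma 2.** *Let $f\ge0$ vanish outside $B_{r/4}$, with $\|f\|_2\le1$. For all $t,R>0$,*
$$\int_{M\setminus B_r}P_t^Rf\ \le\ \langle1-P_t^r1,f\rangle\ \le\ \exp\Big(L(r)-\frac{r^2}{32t}\Big).$$

*Proof.* The middle term equals $\|f\|_1-\|P_t^rf\|_1$. If $R\le r$, the left side vanishes. If $R>r$, the first inequality follows from $P_t^Rf\ge P_t^rf$ and $\|P_t^Rf\|_1\le\|f\|_1$.

For the second inequality, let $y=1-P_t^r1$. This function solves the heat equation in $B_r$, takes values in $[0,1]$, and tends to $0$ in $L^2(B_r)$ as $t\downarrow0$. For $\lambda>0$ put
$$\epsilon=e^{-\lambda r/2},\qquad \varphi=\big(e^{-\lambda(|x|-r/4)_+}-\epsilon\big)_+ .$$
Then $\varphi$ is Lipschitz with compact support in $B_r$, and $|\nabla\varphi|\le\lambda(\varphi+\epsilon)$. For $E(t)=\int y^2\varphi^2$, integration by parts gives
$$E'\le2\int y^2|\nabla\varphi|^2\le4\lambda^2\big(E+\epsilon^2V(r)\big).$$
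Hence $E+\epsilon^2V(r)\le V(r)e^{4\lambda^2t-\lambda r}$. On $B_{r/4}$ we have $1=(\varphi+\epsilon)^2\le2(\varphi^2+\epsilon^2)$. Taking $\lambda=r/(8t)$, we obtain
$$\int_{B_{r/4}}y^2\le2V(r)e^{-r^2/(16t)}.$$
Now use the Cauchy–Schwarz inequality and $\sqrt{2V}\le2+V$. ∎

## 3. Holomorphic approximation in time

Fix an ancient solution $u$ and a function $0\le f\in C_c^\infty(M)$ with $\|f\|_*\le1$. Set
$$g(t)=\langle u(t),f\rangle\qquad(t\le0).$$
If $g$ is a polynomial of degree at most $d/2$ for every such $f$, then $\partial_t^{\lfloor d/2\rfloor+1}u=0$. It therefore suffices to study $g$. When $\operatorname{supp}f\subset B_R$, define
$$g_R(t)=g(t)\quad(t\le0),\qquad g_R(t)=\langle u(0),P_t^Rf\rangle\quad(t>0).$$

**Proposition 3.** *Let $r_1<\dots<r_J=R$ satisfy $r_{j+1}\ge4r_j$ and $\operatorname{supp}f\subset B_{r_1/4}$. Choose numbers $v_j\ge L(r_j)$ and put*
$$T_j=\frac{r_j^2}{128v_j},\qquad\sigma_j=\frac{T_j^2}{v_j},\qquad T=\sum_jT_j,\qquad N=\sum_j\sigma_j,\qquad\rho=N\min_j\frac{v_j}{2T_j}.$$
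*Suppose that $|u|\le A$ on $B_R\times[-T,0]$. Then there is a function $H$, holomorphic near the disc $\{|z|\le\rho\}$, such that*
$$|H(z)|\le A\,e^{(\operatorname{Im}z)^2/N}\qquad(|z|\le\rho), \tag{2}$$
$$|H(t)-g_R(t)|\le A\sum_je^{-v_j}\qquad(-\rho\le t\le\rho). \tag{3}$$

*Proof.* Let $z_j=T_j+\sigma_jz/N$. Then $\sum_jz_j=T+z$, and $|z_j-T_j|\le T_j/2$ when $|z|\le\rho$. Define
$$f_0=f,\qquad f_j=P^{r_j}_{z_j}f_{j-1},\qquad H(z)=\langle u(-T),f_J\rangle .$$
This function is holomorphic near the disc. By Lemma 1,
$$\|f_j\|_*\le\exp\Big(\frac{v_j\sigma_j^2(\operatorname{Im}z)^2}{N^2T_j^2}\Big)\|f_{j-1}\|_*=\exp\Big(\frac{\sigma_j(\operatorname{Im}z)^2}{N^2}\Big)\|f_{j-1}\|_* .$$
Multiplying these inequalities proves (2).

To prove (3), extend $u|_{B_R}$ to positive times by $u(t)=P_t^Ru(0)$. The extension is continuous in $L^2(B_R)$ at $t=0$. It is therefore a distributional solution across $t=0$, and hence smooth. It satisfies $|u|\le A$ for $t\ge-T$, and $\langle u(t),f\rangle=g_R(t)$.

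Now let $z=t$ be real, so that $0<z_j\le2T_j$. Put $t_0=t$ and $t_j=t_{j-1}-z_j$. Then $t_J=-T$. The function $f_{j-1}$ is nonnegative, vanishes outside $B_{r_j/4}$, and has $L^2$ norm at most $1$. By symmetry of the semigroup, (1) and Lemma 2,
$$\big|\langle u(t_{j-1}),f_{j-1}\rangle-\langle u(t_j),f_j\rangle\big|\le A\exp\Big(v_j-\frac{r_j^2}{64T_j}\Big)=Ae^{-v_j}.$$
Summing over $j$ gives (3). ∎

## 4. A Phragmén–Lindelöf lemma

**Lemma 4.** *Let $\rho_k\to\infty$, $a_k\ge1$ and $C_0\ge1$. Let $H_k$ be holomorphic near $\{|z|\le\rho_k\}$, with $|H_k|\le e^{a_k}$ on this disc and*
$$|H_k(t)|\le C_0(1+|t|)^{d/2}\qquad(-\rho_k\le t\le0).$$
*Assume one of the following:*

*(i) $a_k=o(\sqrt{\rho_k})$;*

*(ii) $a_k=o(\rho_k)$, and for each $\varepsilon>0$ there is $C_\varepsilon$ such that $\log|H_k(t)|\le C_\varepsilon+\varepsilon\sqrt t$ for all $k$ and all $0\le t\le\rho_k$.*

*Then a subsequence of $(H_k)$ converges locally uniformly to a polynomial of degree at most $d/2$.*

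*Proof.* In the upper half-disc of radius $\rho$, the harmonic measure of the arc is $\frac2\pi\arg\frac{\rho+z}{\rho-z}\le2|z|/\rho$. Hence a subharmonic function on a half-disc that is at most $0$ on the diameter and at most $a\ge0$ on the arc is at most $2a|z|/\rho$.

(i) Apply this to $\log\big(|H_k(\zeta^2)|/(C_0|1+\zeta|^d)\big)$ on $\{\operatorname{Re}\zeta\ge0,\ |\zeta|\le\sqrt{\rho_k}\}$. We get
$$|H_k(z)|\le C_0\big(1+\sqrt{|z|}\big)^d\exp\big(2a_k\sqrt{|z|/\rho_k}\big)\qquad(|z|\le\rho_k).$$
By Montel's theorem, a subsequence converges to an entire function that is $O(|z|^{d/2})$ at infinity. This is a polynomial of degree at most $d/2$.

(ii) Enlarge $C_\varepsilon\ge0$ so that $\log|H_k(t)|\le C_\varepsilon+\varepsilon\sqrt{|t|}$ on $[-\rho_k,\rho_k]$. Apply the half-disc estimate to
$$\log|H_k(z)|-C_\varepsilon-2\varepsilon\operatorname{Re}\sqrt{-iz}$$
in the upper half-disc, and argue symmetrically in the lower one. This gives
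$$\log|H_k(z)|\le C_\varepsilon+2\varepsilon\sqrt{|z|}+2a_k|z|/\rho_k .$$
A subsequence therefore converges to an entire function $H$ with $\log|H(z)|\le C_\varepsilon+2\varepsilon\sqrt{|z|}$ for every $\varepsilon>0$. Now apply (i) to the constant sequence $H$. ∎

## 5. Proofs of the positive results

For Theorems A and B, take $r_j=4^j$ and $v_j=r_j+L(r_j)$ for $j\ge0$. Define $T_j$ and $\sigma_j$ as in Proposition 3, and put $S_l=\sum_{j=0}^l\sigma_j$. Then
$$\sigma_j=2^{-14}\frac{r_j^4}{v_j^3},\qquad S_l\le\frac{r_l}2,\qquad\sum_{j\le l}T_j\le r_l,\qquad\frac{v_j}{2T_j}\ge1 .$$
When Proposition 3 is applied to the radii $r_k,\dots,r_l$, we thus have
$$N=S_l-S_{k-1},\qquad\rho\ge N,\qquad\sum_{j=k}^le^{-v_j}\le2e^{-r_k}. \tag{4}$$

We also need the following comparison:
$$\text{if } S_l=O(l^3),\text{ then } I(r_{l+1})\le CS_l. \tag{5}$$
Indeed, $\sigma_j=O(j^3)$ forces $v_j/r_j\to\infty$, so $L(r_j)\ge cv_j$ for some $c>0$. Since $L$ is nondecreasing, $\int_{r_j}^{r_{j+1}}(r/L)^3dr\le C\sigma_j$. Summing gives (5).

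### Proof of Theorem B

By (5), $S_l\to\infty$. Let $A=\sup|u|$, and fix $k\ge1$ with $\operatorname{supp}f\subset B_{r_k/4}$. Apply Proposition 3 to $r_k,\dots,r_l$ and let $l\to\infty$. Then $N\to\infty$ and $\rho\to\infty$.

By (2) and Montel's theorem, a subsequence of the functions $H$ converges to an entire function bounded by $A$. This limit is a constant $c_k$. By (3) and (4), $|g(t)-c_k|\le2Ae^{-r_k}$ for all $t\le0$. Letting $k\to\infty$ shows that $g$ is constant. ∎

### Proof of Theorem A

The hypothesis $L(r)=o(r^{4/3})$ implies (a), so assume (a), (b) or (c). Let $u\in\mathcal P_d$.

**Step 1: two cases.** We distinguish

- *Case I:* $\limsup S_l/l^3=\infty$;
- *Case II:* $S_l=O(l^3)$.

In Case II, (5) excludes (c), so (a) or (b) holds. By (5) again, $\limsup S_l/l=\infty$. We claim that in Case II
$$l^{-3}\max_{j\le l}T_j\to\infty. \tag{6}$$
Under (b) this follows from $T_l\ge c\,r_l^{2-\max(\beta,1)}$.

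Under (a), (5) gives $S_l/l\to\infty$. Let $i=\lceil l^{1/4}\rceil$. Then $S_i=O(l^{3/4})$, so $S_l-S_i\ge l$ for large $l$. Hence $\sigma_j\ge1$ for some $j\in(i,l]$. For this $j$ we have $T_j\ge\sqrt{v_j}\ge2^j\ge2^{l^{1/4}}$, which proves (6).

**Step 2: a forward bound in Case II.** By (6), for every sufficiently large $y$ there is $j$ with $r_j\le y$ and $T_j\ge\log^3y$. Then $v_j\ge r_j\ge T_j\ge\log^3y$. In particular $\operatorname{supp}f\subset B_{r_j/4}$ when $y$ is large. Lemma 2 with $r=r_j$ therefore gives $y_0$, independent of $R$ and $t$, such that
$$\int_{M\setminus B_y}P_t^Rf\le e^{-\log^3y}\qquad\text{for } y\ge\max\{y_0,e^{t^{1/3}}\}.$$
Integrating this tail bound against $d(1+y)^{d-1}dy$, and using $\|P_t^Rf\|_1\le1$, we get
$$|g_R(t)|\le C\int(1+|x|)^dP_t^Rf\le C'e^{d\,t^{1/3}}\qquad(t>0), \tag{7}$$
with $C'$ independent of $R$.

**Step 3: polynomiality.** Let $l\to\infty$ along a sequence on which $S_l/l^3\to\infty$ in Case I, or $S_l/l\to\infty$ in Case II. Let $k$ be the least integer with $r_k\ge S_l$. Then $k\to\infty$ and $S_{k-1}\le r_{k-1}/2<S_l/2$. Hence $k\le l$ and $N=S_l-S_{k-1}\ge S_l/2$.

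Apply Proposition 3 to $r_k,\dots,r_l$, and call the resulting function $H_l$. Since $T\le r_l$, we may take $A=e^a$ with $a=C_1l$, where $C_1\ge1$ is independent of $l$. The error in (3) is at most $2e^{a-S_l}$, which tends to $0$.

Put $\rho_l=\sqrt{aN}$. Since $a=o(N)$, we have $\rho_l\le N\le\rho$ for large $l$. By (2), $|H_l|\le e^{2a}$ on $\{|z|\le\rho_l\}$. By (3), $|H_l(t)|\le C_0(1+|t|)^{d/2}$ on $[-\rho_l,0]$, with $C_0$ independent of $l$.

In Case I, $a/\sqrt{\rho_l}=(a^3/N)^{1/4}\to0$, so Lemma 4(i) applies. In Case II, $a/\rho_l=(a/N)^{1/2}\to0$, so Lemma 4(ii) applies by (3) and (7).

In either case, a subsequence of $(H_l)$ converges to a polynomial of degree at most $d/2$. By (3), this polynomial equals $g$ on $(-\infty,0]$. Hence $u=\sum_{0\le j\le d/2}p_j(x)t^j$.

**Step 4: dimension.** We follow [CM]. For fixed $x$, the polynomial $s\mapsto u(x,(1+|x|)^2s)$ is bounded by $C(1+|x|)^d$ on $[-1,0]$. Equivalence of norms on polynomials of bounded degree gives $|p_j(x)|\le C(1+|x|)^{d-2j}$. The heat equation gives $\Delta p_j=(j+1)p_{j+1}$.

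Thus, on the subspace of $\mathcal P_d$ of degree at most $j$ in $t$, the map $u\mapsto p_j$ takes values in $\mathcal H_{d-2j}$. Its kernel is the subspace of degree less than $j$. Summing over $j$ gives the upper bound. The lower bound holds because $\mathcal H_d\subset\mathcal P_d$. ∎

### Proof of the first assertion of Theorem D

We may assume $\beta\ge2/3$, since raising $\beta$ to $2/3$ does not change $\gamma$. Then $\gamma\le\beta$. Choose $\Lambda$ with $L(r)\le\Lambda r^\beta$ for $r\ge1$.

Apply Proposition 3 with a single radius $R\to\infty$ and $v=\Lambda R^\beta$. Then
$$T=cR^{2-\beta},\qquad N=c'R^{4-3\beta},\qquad\rho=T/2.$$
We may take $A=e^a$ with $a=1+\alpha(R)+\frac d2\log(1+T)=o(R^\gamma)$.

Since $a=o(v)$, the error in (3) tends to $0$, and $\rho_R:=\sqrt{aN}=T\sqrt{a/v}\le\rho$ for large $R$. Since $\gamma\le4-3\beta$, we have $a=o(N)$ and hence $a=o(\rho_R)$. By (2), $|H|\le e^{2a}$ on $\{|z|\le\rho_R\}$.

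For $t>0$ let $y_t=\max\{y_0,(64\Lambda t)^{1/(2-\beta)}\}$, with $y_0$ large and fixed. Lemma 2 gives $\int_{M\setminus B_y}P_t^Rf\le e^{-\Lambda y^\beta}$ for $y\ge y_t$. Therefore, uniformly in $R$,
$$|g_R(t)|\le e^{\alpha(y_t)}+\sum_{j\ge0}e^{\alpha(y_t+j+1)-\Lambda(y_t+j)^\beta}\le e^{\alpha(y_t)}+C.$$
Since $\gamma\le1-\beta/2$, we have $\alpha(y_t)=o(\sqrt t)$. Lemma 4(ii) and (3) now show that $g$ is a polynomial of degree at most $d/2$. ∎

## 6. Sharpness

### The manifolds

Let $b\ge0$ be smooth on $[0,\infty)$ and zero near $0$. Put $m(r)=\exp\int_0^{|r|}b$. Choose a unit vector $\nu\in\mathbb R^{n-1}$. If $n\ge3$, choose it not parallel to any nonzero integer vector. On $\mathbb R\times(\mathbb R^{n-1}/\mathbb Z^{n-1})$ consider the complete metric
$$dr^2+|d\theta|^2+(m(r)^2-1)(\nu\cdot d\theta)^2 .$$
Let $M_b$ be its quotient by the free isometric involution $(r,\theta)\mapsto(-r,\theta+(\frac12,0,\dots,0))$, and let $o$ be the class of $(0,0)$. The volume density is $m$, and
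$$|r|\le|x|\le|r|+\sqrt n,\qquad V(R)\le R\,m(R). \tag{8}$$
Even functions of $r$ descend to $M_b$, and on them $\Delta\phi=(m\phi')'/m$. Define
$$Kh(r)=\frac1{m(r)}\int_0^rmh,\qquad\kappa=K1 .$$

**Lemma 5.** *Suppose that $b$ is nondecreasing and $b(R_0)>0$. For each $\omega>0$ there is a time-periodic solution $u_\omega$ on $M_b\times\mathbb R$ with $u_\omega(o,t)=\cos\omega t$ and*
$$\sup_{B_R\times\mathbb R}|u_\omega|\le\exp\Big(C\omega^2\Big(1+\int_{R_0}^Rb^{-3}\Big)\Big)\qquad(R\ge R_0).$$
*The constant $C$ is independent of $\omega$ and $R$.*

*Proof.* Let $\phi$ be the even solution of $(m\phi')'=i\omega m\phi$ with $\phi(0)=1$. Put $u_\omega=\operatorname{Re}(e^{i\omega t}\phi)$. For $r\ge0$,
$$m\bar\phi\phi'=\int_0^rm\big(|\phi'|^2+i\omega|\phi|^2\big).$$
The real part shows that $|\phi|$ is nondecreasing, so $\phi$ has no zeros. Write $\phi'/\phi=p+iq$. The imaginary part then gives $0\le q\le\omega\kappa$. The equation gives $(mp)'=m(q^2-p^2)$. Hence
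$$(\log|\phi|)'=p\le\omega^2K(\kappa^2).$$

For large $r$, monotonicity of $b$ gives $m(s)/m(r)\le e^{-(r-s)b(r/2)}$ for $s\in[r/2,r]$, and $m(s)/m(r)\le e^{-cr}$ for $s\in[0,r/2]$. So for bounded $h\ge0$,
$$Kh(r)\le\frac{\sup_{[r/2,r]}h}{b(r/2)}+re^{-cr}\sup h .$$
Taking $h=1$ shows that $\kappa$ is bounded and that $\kappa(r)\le b(r/2)^{-1}+re^{-cr}$. Taking $h=\kappa^2$ then gives $K(\kappa^2)(r)\le2b(r/4)^{-3}+Ce^{-c'r}$ for large $r$. Integrating in $r$ proves the lemma. ∎

### Proof of Theorem C

**Choice of $b$.** Monotonicity of $w$ gives $I_w(r)\ge r^4/(16w(r)^3)$ for $r\ge2$. Hence $w(r)/r\to\infty$, and $b_0(r)=\inf_{s\ge r}w(s)/s$ is positive and nondecreasing.

For $s\ge2$ we have $s^3w(s)^{-3}\le4\int_{s/2}^sy^2w(y)^{-3}dy$. Thus $b_0(r)^{-3}\le4\int_{r/2}^\infty y^2w(y)^{-3}dy$ for $r\ge2$. By Fubini's theorem,
$$\int_2^Rb_0^{-3}\le4\int_1^\infty\min(2y,R)\frac{y^2\,dy}{w(y)^3}\le8I_w(R)+4\sum_{j\ge0}2^{-j}I_w(2^{j+1}R).$$
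The right side is $O(\log R)$, and it is bounded if $I_w(\infty)<\infty$.

Let $b_1(r)=\frac12\min\{b_0(r),\sqrt r\}$ for $r\ge2$, and $b_1(r)=0$ for $r<2$. Let $b$ be the convolution of $b_1$ with a smooth probability density supported in $[0,1]$. Then $b$ is smooth and nondecreasing, and $b_1(r-1)\le b(r)\le b_1(r)$. Since $r^{-3/2}$ is integrable at infinity, $\int_3^Rb^{-3}$ is again $O(\log R)$, and bounded if $I_w(\infty)<\infty$.

By (8), $V(R)\le Re^{w(R)/2}$. Hence $L(R)\le w(R)$ for large $R$.

**Assertions 1 and 2.** By Lemma 5, for each $d>0$ we have $u_\omega\in\mathcal P_d$ for all sufficiently small $\omega$. If $I_w(\infty)<\infty$, every $u_\omega$ is bounded. These solutions are linearly independent because $u_\omega(o,t)=\cos\omega t$.

**Assertion 3.** Lift a harmonic function $h$ of polynomial growth to the double cover. Its Fourier coefficients in $\theta$ satisfy
$$\frac{(mh_\xi')'}m=4\pi^2\Big(|\xi|^2-(\xi\cdot\nu)^2+\frac{(\xi\cdot\nu)^2}{m^2}\Big)h_\xi,\qquad\xi\in\mathbb Z^{n-1}.$$
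Let $\xi\ne0$. By the choice of $\nu$, the number $\lambda=4\pi^2(|\xi|^2-(\xi\cdot\nu)^2)$ is positive, and $Y=|h_\xi|^2$ satisfies $\Delta Y\ge2\lambda Y$.

Since $|m'/m|\le\sqrt{|r|}$, the function $Z=\exp(\epsilon(1+r^2)^{1/4})$ satisfies $\Delta Z\le\lambda Z$ for small $\epsilon>0$. Also $Y/Z\to0$ as $|r|\to\infty$. If $Y\not\equiv0$, then $Y/Z$ attains a positive maximum $c$. At the maximum point,
$$0\ge\Delta(Y-cZ)\ge\lambda Y>0,$$
a contradiction. Hence $h$ depends only on $r$. It is even and satisfies $(mh')'=0$, so it is constant. ∎

### Sharpness of the curvature rate

Take $b$ nondecreasing with $b=\varepsilon r^{1/3}$ for large $r$. Locally, $M_b$ is the product of a flat space and a surface of curvature $-(b^2+b')$. Thus $\operatorname{Ric}\ge-2\varepsilon^2|x|^{2/3}$ outside a compact set. Lemma 5 gives ancient solutions of polynomial growth on $M_b$ that are not polynomials in time.

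### Proof of the second assertion of Theorem D

Let $G(t)=\cosh\sqrt t=\sum_kt^k/(2k)!$. Induction and integration by parts give
$$G^{(k)}(t)=\frac2{4^k(k-1)!}\int_0^1(1-y^2)^{k-1}\cosh(y\sqrt t)\,dy\qquad(k\ge1).$$
Hence $|G^{(k)}(t)|\le G^{(k)}(0)=k!/(2k)!$ for all $t\le0$ and $k\ge0$.

*The range $\beta\le2/3$.* On $\mathbb R^n$ take $u=\sum_kG^{(k)}(t)x_1^{2k}/(2k)!$. This solves the heat equation, and $u(0,t)=G(t)$ is not a polynomial. For $t\le0$,
$$|u|\le\sum_k\frac{|x|^{2k}}{(k!)^3}\le e^{3|x|^{2/3}}.$$

In the remaining two ranges, take $M_b$ with $b=r^{\beta-1}$ for large $r$, and with $b$ nondecreasing if $\beta>1$. By (8), $L(r)=O(r^\beta)$.

*The range $2/3<\beta\le6/5$.* Put $\phi_0=1$ and $\phi_k(r)=\int_0^rK\phi_{k-1}$. These functions are even and nonnegative, they are nondecreasing for $r\ge0$, and $\Delta\phi_k=\phi_{k-1}$. For $r\ge0$ we have $\phi_k'\le\phi_{k-1}\kappa=\phi_{k-1}\phi_1'$, so $\phi_k\le\phi_1^k/k!$. L'Hôpital's rule gives $\kappa(r)\sim r^{1-\beta}$, so $\phi_1=O(r^{2-\beta})$.

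The series $u=\sum_kG^{(k)}(t)\phi_k(r)$ converges locally uniformly on $M_b\times\mathbb R$. It solves the heat equation in the sense of distributions, and hence classically. We have $u(o,t)=G(t)$, and for $t\le0$,
$$|u|\le G(\phi_1(r))\le\exp\big(C(1+|x|)^{1-\beta/2}\big).$$

*The range $6/5<\beta<4/3$.* The solution $u_1$ of Lemma 5 satisfies $u_1(o,t)=\cos t$ and $|u_1|\le\exp\big(C(1+|x|)^{4-3\beta}\big)$. ∎
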